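\documentclass[a4paper,10pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ud}{\stackrel{\scriptscriptstyle\mathrm{def}}{=}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\FM}{F^{\scriptscriptstyle\cM}}
\DeclareMathOperator{\Abs}{Abs}
\DeclareMathOperator{\GPT}{GPT}
\DeclareMathOperator{\refine}{refine}
\DeclareMathOperator{\Refiners}{Refiners}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\post}{post}

\begin{document}

\title{\Large\bf Proving the Generalized Paige-Tarjan Algorithm Correct\\
by a Loop Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
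\maketitle

\begin{abstract}
Ranzato and Tapparo used abstract interpretation to extend the
Paige-Tarjan algorithm from partitions and bisimulation to generic
abstract models and generic operators. Their main theorem says that, under
either of two completeness conditions, the resulting algorithm $\GPT$
computes the abstraction of a forward complete shell. We give a short
proof of this theorem, in its full generality, directly from the
definitions. Each condition is used once, to show that the intended output
is stable. A loop invariant then shows that $\GPT$ cannot refine past a
stable object. The same argument yields a necessary and sufficient
condition for correctness, which is strictly weaker than the disjunction
of the two original ones.
\end{abstract}

\section{Introduction}

\paragraph*{Motivations.}
The algorithm of Paige and Tarjan~\cite{pt87} computes bisimulation
equivalence by repeatedly splitting the blocks of a state partition.
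Ranzato and Tapparo~\cite{rt05,rt08} recognized it as an instance of a
scheme, called $\GPT$, which also covers stuttering equivalence,
simulation equivalence and the equivalence induced by a reachability
logic. The correctness of this scheme is their main
result~\cite[Theorem~4.4]{rt08}.\footnote{Statement numbers and
descriptions of proofs in \cite{rt08} refer to its arXiv version of
December 2006.} Our aim is to prove it as simply as possible.

\paragraph*{The GPT Algorithm.}
$\GPT$ has two parameters: a set $F$ of operators on sets of states, and a
lattice $\cA$ of abstract models, where smaller means more precise. A
model $x\in\cA$ represents a family $\gamma(x)$ of sets of states. For
instance, a partition represents the unions of its blocks. Conversely,
$\alpha(X)$ is the coarsest model that represents all the sets in a family
$X$. As long as some operator maps represented sets to a set that is not
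represented, $\GPT$ refines its current model just enough to represent
that set. On input $a$, the intended output is
\[ t=\alpha(\sS_F(\gamma(a))), \]
where the shell operator $\sS_F$ closes a family under $F$ and
intersections.

\paragraph*{A Loop Invariant Perspective of GPT.}
The obstacle to correctness is that $\GPT$ applies $\alpha$ at every step,
while $t$ is defined by applying it once, at the end. Each application may
bring in sets outside the shell, and their images under $F$ might cause
unwanted refinements. The proof in~\cite{rt08} controls this effect along
the run. To the iterates $a_i$ it attaches auxiliary abstract domains
$X_i$, generated by $\gamma(a_i)$ and its images under $F$, and it bounds
$\alpha(X_i)$ by induction. The completeness conditions enter in the
inductive case, which is a nine-step calculation.

We apply the conditions to $t$ instead, before looking at any run. Either
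one shows at once that $\gamma(t)$ is closed under $F$. A run that starts
inside the family $\gamma(t)$ therefore stays inside it, and no auxiliary
sequence is needed.

\paragraph*{Main Results.}
Theorem~\ref{main} is the theorem of Ranzato and Tapparo, with the same
hypotheses and conclusion. Its proof, given entirely in
Section~\ref{proof}, uses the adjunction between $\alpha$ and $\gamma$ and
the minimality of the shell. It relies on no fixpoint theorem and on no
result of~\cite{rt08}. As a by-product, Corollary~\ref{exact} identifies
the output of $\GPT$ when neither completeness condition is assumed, and
shows that this output equals $t$ exactly when $t$ is stable.

\section{Background}

\subsection{Notation and Preliminaries}

Let $\Sigma$ be a set of states and let $F$ be a set of operators
$f:\wp(\Sigma)^{\sharp(f)}\to\wp(\Sigma)$, of arities $\sharp(f)\geq 0$.
Both $\Sigma$ and $F$ may be infinite, and the operators need not be
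monotone. For $X\subseteq\wp(\Sigma)$ we put
$F(X)\ud\{f(\vec S)\mid f\in F,\ \vec S\in X^{\sharp(f)}\}$, and we call
$X$ \emph{$F$-closed} if $F(X)\subseteq X$.

A \emph{Moore family} is a subset of $\wp(\Sigma)$ closed under arbitrary
intersections, the empty intersection being $\Sigma$. The least Moore
family containing $X$ is written $\cM(X)$, and $\FM(X)\ud\cM(F(X))$. A
poset is \emph{DCC} if it has no infinite strictly descending sequence.

\subsection{Abstract Interpretation and Completeness}

\paragraph{Abstract Domains.}
As is standard~\cite{CC79}, we identify an abstract domain of
$\wp(\Sigma)$ with the Moore family of the sets that it represents. So
$\Abs(\wp(\Sigma))$ is the set of Moore families, its precision order
$X\sqsubseteq Y$ means $X\supseteq Y$, and its meet is
$X\sqcap Y=\cM(X\cup Y)$.

\paragraph{Abstract Models.}
Following \cite{rt08}, we fix a Galois insertion
$(\alpha,\Abs(\wp(\Sigma))_\sqsupseteq,\cA_\geq,\gamma)$. Explicitly, the
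maps $\alpha:\Abs(\wp(\Sigma))\to\cA$ and
$\gamma:\cA\to\Abs(\wp(\Sigma))$ are such that $\alpha\circ\gamma$ is the
identity and, for every Moore family $X$ and every $y\in\cA$,
\begin{equation}\label{adj}
y\leq\alpha(X)\iff X\subseteq\gamma(y).
\end{equation}
The cases $y=\alpha(X)$ and $X=\gamma(x)$ give, respectively,
\begin{equation}\label{ord}
X\subseteq\gamma(\alpha(X))
\qquad\text{and}\qquad
y\leq x\iff\gamma(x)\subseteq\gamma(y).
\end{equation}

\paragraph{Completeness.}
Given an operator $G$ on $\Abs(\wp(\Sigma))$, one calls $\cA$
\emph{backward complete} for $G$ if
$\alpha\circ G=\alpha\circ G\circ\gamma\circ\alpha$, and \emph{forward
complete} for $G$ if
$G\circ\gamma=\gamma\circ\alpha\circ G\circ\gamma$~\cite{gq01,grs00}.

\subsection{Shells}

An abstract domain is \emph{forward $F$-complete} when it is $F$-closed.
The \emph{forward $F$-complete shell} $\sS_F(X)$ of an abstract domain $X$
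is the intersection of all the $F$-closed Moore families that
contain~$X$~\cite{gq01,rt08}. Closure under an operation passes to
intersections of families, so $\sS_F(X)$ is the least $F$-closed Moore
family containing $X$.

\section{Correctness of GPT}

\subsection{The Algorithm}

The following definitions are those of \cite[Section~4.2]{rt08}. For
$x\in\cA$ and $f\in F$, let
\begin{align*}
\refine_f(\vec S,x)&\ud\alpha\bigl(\gamma(x)\sqcap\cM(\{f(\vec S)\})\bigr)
  =\alpha\bigl(\cM(\gamma(x)\cup\{f(\vec S)\})\bigr),\\
\Refiners_f(x)&\ud\{\vec S\in\gamma(x)^{\sharp(f)}\mid
  \refine_f(\vec S,x)<x\}.
\end{align*}
The object $x$ is \emph{$F$-stable} if $\Refiners_f(x)=\varnothing$ for
all $f\in F$. The nondeterministic algorithm $\GPT_F^\cA$ is:
\[
\begin{array}{|l|}
\hline\\[-9pt]
\textbf{input: } a\in\cA;\\
x:=a;\\
\textbf{while } x \text{ is not $F$-stable } \textbf{do}\\
\qquad\textbf{choose } f\in F \text{ and } \vec S\in\Refiners_f(x);\\
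\qquad x:=\refine_f(\vec S,x);\\
\textbf{endwhile}\\
\textbf{output: } x;\\[2pt]
\hline
\end{array}
\]

\subsection{A New Proof}\label{proof}

We first read the adjunction on a single refinement step.

\begin{lemma}\label{step}
Let $x,y\in\cA$, $f\in F$ and $\vec S\in\wp(\Sigma)^{\sharp(f)}$.
\begin{itemize}
\item[\rm(a)] $y\leq\refine_f(\vec S,x)$ iff $y\leq x$ and
$f(\vec S)\in\gamma(y)$.
\item[\rm(b)] $x$ is $F$-stable iff $\gamma(x)$ is $F$-closed.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By \eqref{adj} and \eqref{ord}, both sides say that the Moore family
$\gamma(y)$ contains $\gamma(x)\cup\{f(\vec S)\}$.

\noindent
(b) Taking $y=\refine_f(\vec S,x)$ in (a) gives
$\refine_f(\vec S,x)\leq x$. Taking $y=x$ shows that equality holds iff
$f(\vec S)\in\gamma(x)$. So the refiners of $x$ are the tuples from
$\gamma(x)$ whose image lies outside $\gamma(x)$.
\end{proof}

\begin{theorem}[Ranzato and Tapparo]\label{main}
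Suppose that $\cA_\leq$ is DCC and that $\cA$ is
\begin{itemize}
\item[\rm(i)] backward complete for $\FM$, or
\item[\rm(ii)] forward complete for $\sS_F$.
\end{itemize}
Then every run of $\GPT_F^\cA$, on every input $a\in\cA$, terminates with
output $\alpha(\sS_F(\gamma(a)))$.
\end{theorem}
\begin{proof}
Put $Z=\sS_F(\gamma(a))$ and $t=\alpha(Z)$. By \eqref{ord},
$\gamma(a)\subseteq Z\subseteq\gamma(t)$ and hence $t\leq a$.

\smallskip\noindent
(1) \emph{$\gamma(t)$ is $F$-closed.}
Under (ii), $\gamma(t)=Z$, which is $F$-closed. Under (i), apply
\eqref{adj} to $\FM(Z)\subseteq Z\subseteq\gamma(t)$ to get
\[ t\leq\alpha(\FM(Z))=\alpha(\FM(\gamma(t))). \]
By \eqref{adj} again, $\gamma(t)$ contains $\FM(\gamma(t))$, and hence
$F(\gamma(t))$.

\smallskip\noindent
(2) \emph{$t\leq x$ is a loop invariant.}
It holds initially, as $t\leq a$. If $t\leq x$, then the chosen tuple
$\vec S$ has its components in $\gamma(x)\subseteq\gamma(t)$. So
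$f(\vec S)\in\gamma(t)$ by (1), and $t\leq\refine_f(\vec S,x)$ by
Lemma~\ref{step}(a).

\smallskip\noindent
(3) \emph{The loop stops with $x\leq t$.}
Each iteration strictly decreases $x$, so by DCC the loop stops, at an
$F$-stable $x\leq a$. By Lemma~\ref{step}(b) and \eqref{ord}, $\gamma(x)$
is an $F$-closed Moore family containing $\gamma(a)$. Since $Z$ is the
least such family, $Z\subseteq\gamma(x)$, which by \eqref{adj} means
$x\leq t$.

\smallskip\noindent
By (2) and (3), the output is $t$.
\end{proof}

\subsection{An Exact Condition for Correctness}

Conditions (i) and (ii) occur only in step (1). Without them, the other
two steps give the following.

\begin{corollary}\label{exact}
Suppose only that $\cA_\leq$ is DCC. Let $a\in\cA$ and
$t=\alpha(\sS_F(\gamma(a)))$.
\begin{itemize}
\item[\rm(a)] Every run of $\GPT_F^\cA$ on $a$ terminates and outputs the
greatest $F$-stable object $b\leq a$.
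\item[\rm(b)] This output is $t$ if and only if $t$ is $F$-stable.
\end{itemize}
\end{corollary}
\begin{proof}
By step (3), a run stops at an $F$-stable $x$ with $x\leq t\leq a$.
Step (2) uses only that $t\leq a$ and that $\gamma(t)$ is $F$-closed. By
Lemma~\ref{step}(b), it therefore applies to any $F$-stable $b\leq a$ in
place of $t$, and gives $b\leq x$. This proves (a). If $t$ is $F$-stable,
then $b=t$ gives $x=t$. The converse holds because $x$ is $F$-stable.
\end{proof}

Point (a) is \cite[Corollary~4.5]{rt08} with its completeness hypothesis
removed.

\section{Applications}

We illustrate Corollary~\ref{exact} on the two lattices of abstract models
used in \cite{rt08}. Here $\Sigma$ is finite, so both are DCC. We write
$\pre$ and $\post$ for the predecessor and successor operators of a
transition relation, and abbreviate a set of states such as $\{1,2\}$ to
$12$.

\subsection{Partitions}

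Let $\cA$ be the lattice of partitions of $\Sigma$, with finer partitions
below coarser ones. The family $\gamma(P)$ consists of the unions of
blocks of $P$, and $\alpha(X)$ groups together the states that lie in the
same members of $X$. If $F$ includes complementation, then any shell $Z$
is a Boolean algebra of sets. Thus $\gamma(\alpha(Z))=Z$ is $F$-closed and
$\GPT$ is correct. This is the case of the Paige-Tarjan algorithm, where
$F$ consists of complementation and $\pre$.

The next two examples show that conditions (i) and (ii) cannot simply be
deleted from Theorem~\ref{main}, and that $\GPT$ may nevertheless be
correct on all inputs when both fail.

\begin{example}
Let $\Sigma=\{1,2,3\}$, with transitions $1\to2$, $2\to1$ and $3\to1$. Let
$F=\{\post\}$ and let $a$ be the one-block partition, so
$\gamma(a)=\{\varnothing,123\}$. Since $\post(123)=\post(12)=12$, the
shell is $\{\varnothing,12,123\}$ and $t=\{12,3\}$. Now $\post(3)=1$ is
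not a union of blocks of $t$. Hence $t$ is not $F$-stable, and $\GPT$ does
not return it. \qed
\end{example}

\begin{example}
Let $\Sigma=\{1,2\}$ and $F=\{f\}$, where $f(S)=S\cup\{1\}$. There are two
partitions, the one-block partition $\top$ and the discrete partition
$\bot$. The shell of $\gamma(\top)=\{\varnothing,12\}$ is
$\{\varnothing,1,12\}$, which is not in the image of $\gamma$, so (ii)
fails. For the Moore family $X=\{12\}$ we have
\[
\alpha(\FM(X))=\alpha(\{12\})=\top
\qquad\text{and}\qquad
\alpha(\FM(\gamma(\alpha(X))))=\alpha(\{1,12\})=\bot,
\]
so (i) fails too. Yet $t=\bot$ for both inputs, and $\bot$ is $F$-stable
because $\gamma(\bot)=\wp(\Sigma)$. Thus $\GPT$ is correct on every
input. \qed
\end{example}

\subsection{Disjunctive Abstract Domains}

Let $\cA$ consist of the Moore families closed under arbitrary unions,
ordered by $\sqsubseteq$. Here $\gamma$ is the inclusion map and
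$\alpha(X)$ is the family of all unions of members of $X$, which is a
Moore family by distributivity. Suppose that each $f\in F$ is unary and
preserves arbitrary unions. If the sets $S_j$ belong to a shell $Z$, then
$f(\bigcup_j S_j)=\bigcup_j f(S_j)\in\alpha(Z)$. So $\alpha(Z)$ is
$F$-stable and $\GPT$ is correct, with no need to verify backward
completeness. The case $F=\{\pre\}$ is the instance used in \cite{rt08}
for simulation equivalence; for $\pre$, this closure property is also
noted in~\cite{rt10}.

\section{Related Work}

The algorithm $\GPT$ and Theorem~\ref{main} are due to Ranzato and
Tapparo~\cite{rt05,rt08}. Lemma~\ref{step}(b), reproved above, is
fact~(B) in their proof, where it is obtained by comparing abstract with
concrete refiners. Step (3) is essentially their argument for termination
and for the inequality $x\leq t$. The simplification lies in the opposite
inequality, where steps (1) and (2) replace the auxiliary domains and the
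induction on them. In their later work on simulation~\cite{rt10}, they
prove a specific algorithm correct by showing, among other things, that
the sets it produces stay inside a forward complete shell. That argument
is close in spirit to step~(2).

The principles behind steps (1) and (2) are classical. Step (1) under
condition (i) is the usual argument for transferring a fixpoint along a
complete abstraction, a result that goes back to Cousot and
Cousot~\cite{CC79}; see also \cite{bggp18,grs00}.
Ranzato~\cite[Section~3.3]{r20} characterizes fixpoint completeness by the
existence of an abstract inductive invariant that proves the abstraction
of the least fixpoint. Corollary~\ref{exact}(b) is the counterpart of this
characterization for $\GPT$. Step (2) is the familiar observation that a
chaotic iteration cannot pass a common fixpoint; see Apt~\cite{apt99} for
the general theory.

One could also assemble a proof from these general results, and the
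discussion preceding Theorem~4.4 in \cite{rt08} points in this direction
for condition (i). One would express the shell as a fixpoint, transfer
that fixpoint to $\cA$, and identify the runs of $\GPT$ with chaotic
iterations of a possibly infinite family of guarded monotone maps. The
proof in Section~\ref{proof} needs none of these reductions.

\section{Conclusion and Future Work}

On a DCC lattice of abstract models, $\GPT$ always computes the coarsest
stable refinement of its input. The two completeness conditions serve only
to make the abstraction of the shell stable, and checking this first
reduces the correctness proof to the invariant $t\leq x$. Since stability
of $t$ is strictly weaker than these conditions, it would be interesting
to find abstract models of practical use that satisfy it and neither of
them.

\end{document}
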